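\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Open Boolean subgroups in irresolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space is {\em resolvable\/} if it has two disjoint dense subsets. Non-discrete irresolvable Hausdorff groups exist under Martin's Axiom, and those that are abelian or countable are known to have a countable open subgroup of exponent $2$. We prove that every Hausdorff group whose non-empty open subsets are uncountable is resolvable. It follows that:
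\begin{itemize}
\item[(i)] every non-discrete irresolvable Hausdorff group has a countably infinite open subgroup of exponent $2$, which solves a problem of Comfort and van Mill;
\item[(ii)] the existence of a non-discrete irresolvable Hausdorff group is independent of ZFC.
\end{itemize}
We also show that a non-discrete Hausdorff group has infinitely many pairwise disjoint dense subsets unless it contains an infinite abelian subgroup of prime exponent.
\end{abstract}

\maketitle

All topological groups in this paper are Hausdorff. A group is {\em Boolean\/} if it satisfies the identity $x^2=1$. We write $\langle S\rangle$ for the subgroup generated by a set $S$, and $C(S)$ for the centralizer of $S$.

Let $X$ be a topological space and $\lambda$ a cardinal. The space $X$ is {\em $\lambda$-resolvable\/} if it has $\lambda$ pairwise disjoint dense subsets, and {\em $\lambda$-irresolvable\/} otherwise. For $\lambda=2$ one speaks of {\em resolvable\/} and {\em irresolvable\/} spaces \cite{Hewitt}. The {\em dispersion character\/} $\Delta(X)$ is the least size of a non-empty open subset of $X$.

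\section{Results}

The study of resolvability in topological groups grew out of the following theorem.

\begin{fact}[Comfort and van Mill \cite{CvM}]
\label{fact:CvM}
Every non-discrete irresolvable abelian topological group contains an infinite Boolean subgroup.
\end{fact}

Boolean groups are a real exception. Under Martin's Axiom, Malykhin \cite{Mal} constructed a non-discrete irresolvable group topology on the countably infinite Boolean group. This leads to two questions, both going back to Comfort and van Mill. The first appears in the Kourovka Notebook \cite[Problem 13.48]{Kour}; for the second see \cite{CvM,P98}.

\begin{problem}
\label{problem}
(a) Does every non-discrete irresolvable topological group contain an infinite Boolean subgroup?

(b) Is there a non-discrete irresolvable topological group in ZFC?
\end{problem}

Both questions were answered for abelian groups by Protasov and for countable groups by Zelenyuk; see \cite[Chapter 13]{FP} and the introduction to \cite{Pbox} for an overview.

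\begin{fact}
\label{fact:PZ}
Let $G$ be a non-discrete $\omega$-irresolvable topological group.
\begin{itemize}
\item[(i)] If $G$ is abelian \cite{P98} or countable \cite{Z02}, then $G$ has a countable open Boolean subgroup.
\item[(ii)] If $G$ is countable and Boolean, then there is a $P$-point in $\beta\omega\setminus\omega$ \cite{P98}.
\end{itemize}
\end{fact}

Resolvability is also known for infinite precompact groups \cite{MP}, for uncountable $\omega$-narrow groups \cite{VS}, and for non-discrete groups of the second category \cite[Theorem 13.1.12]{FP}.

A group with a resolvable subgroup is resolvable, so Fact \ref{fact:PZ} can be used whenever some abelian or countable subgroup is non-discrete. There need be no such subgroup. For every uncountable regular cardinal $\kappa$, Shakhmatov \cite{Shak} constructed a non-discrete minimal group topology on the free group of rank $\kappa$ in which all sets of size less than $\kappa$ are discrete. Such groups are covered by our main result.

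\begin{theorem}
\label{theorem:1}
Every topological group of uncountable dispersion character is resolvable. Consequently, every non-discrete irresolvable topological group has a countably infinite open Boolean subgroup.
\end{theorem}

This answers Problem \ref{problem}(a) positively. Shelah \cite{Shelah} constructed a model of ZFC without $P$-points, so Theorem \ref{theorem:1}, Fact \ref{fact:PZ}(ii) and Malykhin's example also settle Problem \ref{problem}(b).

\begin{corollary}
If $\beta\omega\setminus\omega$ has no $P$-points, then every non-discrete topological group is resolvable. Hence the existence of a non-discrete irresolvable topological group is independent of ZFC.
\end{corollary}

A space is {\em submaximal\/} if all its dense subsets are open. Non-empty submaximal spaces are irresolvable. The second sentence of the next corollary was proved in \cite{APT} for submaximal groups of non-measurable cardinality.

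\begin{corollary}
Every irresolvable topological group, and in particular every submaximal one, is a topological sum of countable spaces. It is therefore zero-dimensional, hereditarily paracompact, and a countable union of closed discrete subsets.
\end{corollary}

The same method yields infinitely many disjoint dense sets under an algebraic hypothesis.

\begin{theorem}
\label{theorem:2}
Every non-discrete $\omega$-irresolvable topological group contains an infinite abelian subgroup of prime exponent. In particular, every non-discrete torsion-free topological group is $\omega$-resolvable.
\end{theorem}

We do not know whether the prime in Theorem \ref{theorem:2} can always be taken to be $2$, nor whether every group of uncountable dispersion character is $\omega$-resolvable.

\section{Proof of Theorem \ref{theorem:1}}

In \cite{Shak}, a free group acts on a set $\bigcup_{\alpha<\kappa}\{\alpha\}\times F(\alpha)$ divided into levels. Each generator acts on all sufficiently high levels by right translations, and a non-trivial word is detected by passing to a level on which it has no fixed points. Our proof also involves levels, although no theorem of \cite{Shak} is needed. Our levels are quotient sets of the given group, and we view each point on the last level at which a given map moves it.

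Three ingredients come from earlier work. The colouring in Lemma \ref{lemma:levels} is the injective case of the three sets lemma \cite{Kat}. Filtrations by smaller subgroups are a standard tool in Protasov's work on partitions of groups; see \cite{FP,PS}. The comparison of $gv$ with $gv^{-1}$ is familiar from the abelian and countable cases \cite{Z02,Z08}.

Throughout the rest of the paper, $\kappa$ is an uncountable cardinal, not necessarily regular, and $m\ge 2$ is an integer.

\begin{definition}
A {\em chain\/} on a set $X$ is a family $(E_\alpha)_{\alpha<\kappa}$ of equivalence relations on $X$ such that $E_\alpha\subseteq E_\beta$ for $\alpha<\beta$, and $E_\lambda=\bigcup_{\alpha<\lambda}E_\alpha$ for every non-zero limit ordinal $\lambda<\kappa$. A map $f:X\to X$ {\em respects\/} the chain if
\begin{equation}
\label{eq:respects}
(x,y)\in E_\alpha\iff (f(x),f(y))\in E_\alpha
\end{equation}
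for all $x,y\in X$ and $\alpha<\kappa$.
\end{definition}

\begin{lemma}
\label{lemma:levels}
If $f:X\to X$ respects a chain $(E_\alpha)_{\alpha<\kappa}$, then there is a map $c:X\to\{0,1,2\}$ with the following property. Whenever $\alpha<\kappa$ and $x,y,z\in X$ satisfy
\begin{equation}
\label{eq:separation}
(x,f(x))\notin E_\alpha,\qquad (y,x)\in E_\alpha,\qquad (z,f(x))\in E_\alpha,
\end{equation}
one has $c(y)\ne c(z)$.
\end{lemma}

\begin{proof}
Put $E_\kappa=\bigcup_{\alpha<\kappa}E_\alpha$. This is an equivalence relation, and \eqref{eq:respects} holds for it too. Let $[x]_\alpha$ be the $E_\alpha$-class of $x$, and let
$$
Z=\bigcup_{\alpha\le\kappa}\{\alpha\}\times (X/E_\alpha).
$$
By \eqref{eq:respects}, the formula $\varphi(\alpha,[x]_\alpha)=(\alpha,[f(x)]_\alpha)$ defines an injection $\varphi:Z\to Z$. Join $t\in Z$ to $\varphi(t)$ whenever $t\ne\varphi(t)$. Every vertex of the resulting graph has at most two neighbours. So, by transfinite recursion, there is a map $d:Z\to\{0,1,2\}$ that takes different values at adjacent vertices.

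Let $X_0=\{x\in X:(x,f(x))\notin E_0\}$. For $x\in X_0$, the least $\alpha\le\kappa$ with $(x,f(x))\in E_\alpha$, if it exists, is a successor ordinal. Hence there is a greatest ordinal $\rho(x)\le\kappa$ such that $(x,f(x))\notin E_{\rho(x)}$. Define
$$
c(x)=d\bigl(\rho(x),[x]_{\rho(x)}\bigr)\quad\mbox{for }x\in X_0,
$$
and let $c(x)=0$ for $x\notin X_0$.

Assume \eqref{eq:separation}. Then $x\in X_0$ and $\beta=\rho(x)\ge\alpha$. For $\alpha\le\gamma\le\kappa$, conditions \eqref{eq:respects} and \eqref{eq:separation} give
\begin{align*}
(y,f(y))\in E_\gamma&\iff (x,f(x))\in E_\gamma,\\
(z,f(z))\in E_\gamma&\iff (f(x),f(f(x)))\in E_\gamma\iff (x,f(x))\in E_\gamma.
\end{align*}
Therefore $y,z\in X_0$ and $\rho(y)=\rho(z)=\beta$. Since $[x]_\beta\ne[f(x)]_\beta$, we obtain
$c(y)=d(\beta,[x]_\beta)\ne d(\beta,[f(x)]_\beta)=c(z)$.
\end{proof}

The next lemma is well known.

\begin{lemma}
\label{lemma:basic}
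Let $G$ be an $m$-irresolvable topological group.
\begin{itemize}
\item[(i)] Every subgroup $K$ of $G$ is $m$-irresolvable in every topology containing the one induced from $G$.
\item[(ii)] If $U\subseteq G$ is non-empty and open, and $c$ maps $U$ to a finite set, then $c$ takes fewer than $m$ values on some non-empty open set $O\subseteq U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $D_1,\dots,D_m$ are pairwise disjoint dense subsets of $K$ in such a topology. They are then dense in the induced topology. If $T$ is a set of representatives of the left cosets of $K$, the sets $TD_1,\dots,TD_m$ are pairwise disjoint and dense in $G$, a contradiction.

(ii) Choose a non-empty open set $O\subseteq U$ with $|c(O)|$ as small as possible. Every value in $c(O)$ is then attained on a dense subset of $O$. If $|c(O)|\ge m$, all non-empty open subsets of translates of $O$ are $m$-resolvable. A maximal disjoint family of such sets has dense union, so $G$ is $m$-resolvable, a contradiction.
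\end{proof}

Whenever $G$ is a group of size $\kappa$, we fix an enumeration $G=\{g_\xi:\xi<\kappa\}$ and put
$$
G_\alpha=\langle\{g_\xi:\xi<\alpha\}\rangle\quad\mbox{for }\alpha<\kappa.
$$
These subgroups increase, cover $G$, and have size less than $\kappa$. Moreover, $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for every non-zero limit ordinal $\lambda<\kappa$.

We first apply Lemma \ref{lemma:levels} to right translations. The outcome is a substitute for commutativity.

\begin{lemma}
\label{lemma:centralizers}
Let $G$ be an $m$-irresolvable topological group with $\Delta(G)=\kappa$. Then some subgroup $K$ of $G$ admits a group topology, containing the induced one, in which $|K|=\Delta(K)=\kappa$ and the centralizer in $K$ of every element of $K$ is open. In this topology $K$ is $m$-irresolvable.
\end{lemma}

\begin{proof}
Replacing $G$ by the subgroup generated by a neighbourhood of $1$ of size $\kappa$, we may assume that $|G|=\kappa$; this is allowed by Lemma \ref{lemma:basic}(i). Since $\Delta(G)=\kappa$, there is an ultrafilter $q$ on $G$ containing all neighbourhoods of $1$ and the complements of all sets of size less than $\kappa$. Every member of $q$ has size $\kappa$. The set
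$$
K=\bigl\{b\in G:\ \{v\in G: vbv^{-1}\in G_\delta\}\in q\mbox{ for some }\delta<\kappa\bigr\}
$$
is a subgroup of $G$, because the $G_\delta$ are increasing subgroups and $q$ is a filter.

We show that $K$ has index less than $m$. Suppose not, and choose $b_1,\dots,b_m\in G$ with $b_jb_i^{-1}\notin K$ for $i<j$. The relations
$$
E_\alpha=\{(x,y)\in G\times G: G_\alpha x=G_\alpha y\}
$$
form a chain, and every right translation respects it. For $i<j$, let $c_{ij}$ be the map given by Lemma \ref{lemma:levels} for $f_{ij}(x)=xb_i^{-1}b_j$. By Lemma \ref{lemma:basic}(ii), the map $c=(c_{ij})_{i<j}$ takes fewer than $m$ values on some non-empty open set $O$. Fix $g\in O$, an ordinal $\delta<\kappa$ with $g,b_1,\dots,b_m\in G_\delta$, and a neighbourhood $W$ of $1$ with $gb_i^{-1}Wb_i\subseteq O$ for all $i$.

Since $q$ is an ultrafilter containing $W$ and $b_jb_i^{-1}\notin K$, there is $v\in W$ such that $vb_jb_i^{-1}v^{-1}\notin G_\delta$ for all $i<j$. In other words,
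$$
(vb_i,f_{ij}(vb_i))=(vb_i,vb_j)\notin E_\delta\quad\mbox{for }i<j.
$$
The points $y_i=gb_i^{-1}vb_i$ lie in $O$ and satisfy $(y_i,vb_i)\in E_\delta$. Hence $c_{ij}(y_i)\ne c_{ij}(y_j)$ for $i<j$. Thus $c$ takes at least $m$ values on $O$, a contradiction.

Next we prove that
\begin{equation}
\label{eq:large}
|U\cap K\cap C(F)|=\kappa
\end{equation}
for every neighbourhood $U$ of $1$ and every finite set $F\subseteq K$. Choose $\eta<\kappa$ and $A\in q$ such that $vFv^{-1}\subseteq G_\eta$ for all $v\in A$. Intersecting $A$ with a suitable neighbourhood of $1$, we may assume that $A^{-1}A\subseteq U$. The map
$$
v\mapsto \bigl(vK,\ (vbv^{-1})_{b\in F}\bigr)
$$
takes $\mu<\kappa$ values on $A$. If $v,w\in A$ have the same image, then $v^{-1}w\in U\cap K\cap C(F)$. Therefore $\kappa=|A|\le\mu\cdot|U\cap K\cap C(F)|$, which gives \eqref{eq:large}.

The subgroups $K\cap C(F)$, for finite $F\subseteq K$, form a family closed under finite intersections and under conjugation by elements of $K$. So the sets in \eqref{eq:large} are a base of neighbourhoods of $1$ for a group topology on $K$ containing the induced one. In this topology centralizers of elements are open, $\Delta(K)=\kappa$ by \eqref{eq:large}, and $K$ is $m$-irresolvable by Lemma \ref{lemma:basic}(i).
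\end{proof}

Inversion need not respect the chain of coset relations used above, so we pass to a finer chain. Let $|G|=\kappa$ and $\alpha<\kappa$. Denote by $\sim_\alpha$ the smallest equivalence relation on $G$ such that
\begin{equation}
\label{eq:move}
ay\sim_\alpha y\quad\mbox{whenever }a\in G_\alpha,\ y\in G\mbox{ and }ay=ya.
\end{equation}

\begin{lemma}
\label{lemma:sim}
The relations $\sim_\alpha$ form a chain on $G$. If $y\sim_\alpha z$, then $zy^{-1}\in G_\alpha$ and $y^k\sim_\alpha z^k$ for every integer $k$.
\end{lemma}

\begin{proof}
The step from $y$ to $ay$ in \eqref{eq:move} is reversed by a step of the same kind, since $a^{-1}$ commutes with $ay$. So $y\sim_\alpha z$ exactly when $z$ is reached from $y$ in finitely many such steps. These involve only finitely many elements of $G_\alpha$, which shows that the relations form a chain. It suffices to check the remaining assertions for a single step $z=ay$. In that case $zy^{-1}=a$ and $z^k=a^ky^k$, where $a^k\in G_\alpha$ commutes with $y^k$.
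\end{proof}

\begin{lemma}
\label{lemma:squares}
Let $G$ be an irresolvable topological group with $|G|=\kappa$ in which the centralizer of every element is open. Then there are $\delta<\kappa$ and a neighbourhood $V$ of $1$ such that $v^2\in G_\delta$ for all $v\in V$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:sim}, the map $f(x)=x^{-1}$ respects the chain $(\sim_\alpha)_{\alpha<\kappa}$. Let $c$ be given by Lemma \ref{lemma:levels}. By Lemma \ref{lemma:basic}(ii), $c$ is constant on a non-empty open set $O$. Fix $g\in O$, an ordinal $\delta<\kappa$ with $g\in G_\delta$, and a symmetric neighbourhood $V$ of $1$ with $V\subseteq C(g)$ and $gV\subseteq O$.

Let $v\in V$. Then $gv\sim_\delta v$ and $gv^{-1}\sim_\delta v^{-1}$, while $c(gv)=c(gv^{-1})$. By the choice of $c$, this forces $v\sim_\delta v^{-1}$. Hence $v^2\in G_\delta$ by Lemma \ref{lemma:sim}.
\end{proof}

The next lemma is proved by passing to a Boolean quotient. Resolvability of Boolean groups of uncountable dispersion character is due to Protasov, see Fact \ref{fact:PZ}(i). We include an argument because our quotient is not assumed to be Hausdorff.

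\begin{lemma}
\label{lemma:boolean}
Let $G$ be a topological group with $\Delta(G)=\kappa$. If $|\{v^2:v\in V\}|<\kappa$ for some neighbourhood $V$ of $1$, then $G$ is resolvable.
\end{lemma}

\begin{proof}
Choose a symmetric neighbourhood $W$ of $1$ with $WW\subseteq V$. By Lemma \ref{lemma:basic}(i), it is enough to prove that the open subgroup $L=\langle W\rangle$ is resolvable.

The set $Q=\{v^2:v\in WW\}\subseteq L$ has size less than $\kappa$. As $\kappa$ is uncountable, there is $S\subseteq W$ such that the subgroup $N=\langle S\rangle$ contains $Q$ and has size less than $\kappa$. For $x,y\in W$ we have
\begin{equation}
\label{eq:commutator}
xyx^{-1}y^{-1}=x^2\,(x^{-1}y)^2\,(y^{-1})^2\in N.
\end{equation}
Taking $y\in S$, we see that $xSx^{-1}\subseteq N$ for every $x\in W$. Since $W$ is symmetric, $N$ is normal in $L$. By \eqref{eq:commutator} and the inclusion $Q\subseteq N$, the group $L/N$ is generated by commuting elements of order at most $2$, so it is Boolean. Choosing a basis $I$, we identify $L/N$ with the group of finite subsets of $I$ under symmetric difference. Let $\pi:L\to L/N$ be the quotient homomorphism, and put
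$$
D_i=\bigl\{y\in L:\pi(y)\ne\emptyset\mbox{ and }\lfloor\log_2|\pi(y)|\rfloor\equiv i\pmod 2\bigr\}\quad\mbox{for }i=0,1.
$$
These sets are disjoint. We show that both are dense in $L$.

Let $g\in L$, let $U\subseteq L$ be a neighbourhood of $1$, and put $r=|\pi(g)|$. Choose a neighbourhood $U_1$ of $1$ such that all products of $2r+4$ elements of $U_1$ lie in $U$. Since $|U_1|\ge\kappa>\max\{|N|,\omega\}$, the family $\pi(U_1)$ is uncountable. By the $\Delta$-system lemma, there are $u_1,\dots,u_{2r+4}\in U_1$ and a finite set $R$ such that $\pi(u_j)=R\cup P_j$, where the sets $P_j$ are pairwise disjoint, miss $R\cup\pi(g)$, and have the same size $n\ge1$.

For $1\le k\le r+2$, the element $y_k=gu_1u_2\cdots u_{2k}$ lies in $gU$. The root $R$ cancels in $\pi(y_k)$, so
$$
a_k:=|\pi(y_k)|=r+2kn.
$$
We have $a_k<a_{k+1}\le 2a_k$ for $1\le k\le r+1$, and $a_{r+2}\ge 2a_1$. Thus the sequence $\lfloor\log_2a_k\rfloor$ grows in steps of $0$ or $1$ and is not constant. It therefore takes both even and odd values, and $gU$ meets both $D_0$ and $D_1$.
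\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:1}]
Suppose that $G$ is irresolvable and that $\kappa=\Delta(G)$ is uncountable. Lemma \ref{lemma:centralizers}, with $m=2$, gives an irresolvable topological group $K$ with $|K|=\Delta(K)=\kappa$ in which the centralizers of elements are open. By Lemma \ref{lemma:squares}, the elements of some neighbourhood of $1$ in $K$ have fewer than $\kappa$ distinct squares. Then $K$ is resolvable by Lemma \ref{lemma:boolean}. This contradiction proves the first assertion.

Now let $G$ be non-discrete and irresolvable. By the first assertion, $1$ has a countable neighbourhood. The subgroup it generates is countable, open and non-discrete, and it is irresolvable by Lemma \ref{lemma:basic}(i). By Fact \ref{fact:PZ}(i), this subgroup has an open Boolean subgroup $B$. Then $B$ is countable and open in $G$, and it is infinite because $G$ is not discrete.
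\end{proof}

\section{Proof of Theorem \ref{theorem:2}}

In this section power maps take the place of inversion. The following result lets us work with finitely many dense sets.

\begin{fact}[Illanes \cite{Ill}]
\label{fact:Illanes}
A space that is $m$-resolvable for every integer $m\ge2$ is $\omega$-resolvable.
\end{fact}

In Claims \ref{claim:torsion}--\ref{claim:bounded}, $G$ is an $m$-irresolvable topological group of size $\kappa$ in which the centralizer of every element is open. The subgroups $G_\alpha$ and the relations $\sim_\alpha$ are those of the previous section. For $1\le j<m$, define $f_j:G\to G$ by $f_j(x)=x^{2^j}$.

\begin{claim}
\label{claim:torsion}
There are $\delta<\kappa$ and an open neighbourhood $V$ of $1$ such that every element of $V$ has a positive power in $G_\delta$.
\end{claim}

\begin{proof}
Write $y\approx_\alpha z$ if $y^k\sim_\alpha z^k$ for some $k\ge1$. By Lemma \ref{lemma:sim}, the exponent $k$ may be replaced by any of its positive multiples. It follows that the relations $\approx_\alpha$ form a chain and that every $f_j$ respects it. Let $c_j$ be the map given by Lemma \ref{lemma:levels} for $f_j$. By Lemma \ref{lemma:basic}(ii), the map $c=(c_1,\dots,c_{m-1})$ takes fewer than $m$ values on some non-empty open set $O$. Fix $g\in O$, an ordinal $\delta<\kappa$ with $g\in G_\delta$, and an open neighbourhood $V\subseteq C(g)$ of $1$ such that $gv^{2^i}\in O$ for $v\in V$ and $0\le i<m$.

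Let $v\in V$. There are $0\le i<j<m$ with $c(gv^{2^i})=c(gv^{2^j})$. We have
$$
gv^{2^i}\approx_\delta v^{2^i}\quad\mbox{and}\quad gv^{2^j}\approx_\delta v^{2^j}=f_{j-i}(v^{2^i}).
$$
By the choice of $c_{j-i}$, this forces $v^{2^i}\approx_\delta v^{2^j}$. Lemma \ref{lemma:sim} now gives $v^{k(2^j-2^i)}\in G_\delta$ for some $k\ge1$.
\end{proof}

Fix $\delta$ and $V$ as in Claim \ref{claim:torsion}. If $y\in G$ has a positive power in $G_\delta$, let $o(y)$ be the least $k\ge1$ with $y^k\in G_\delta$. For a prime $p$, let $e_p(y)$ be the exponent of $p$ in $o(y)$.

Suppose that $g,w\in V$ commute, and let $A=\langle g,w\rangle$. Then $A/(A\cap G_\delta)$ is a finite abelian group, and for $y\in A$ the number $o(y)$ is the order of the image of $y$ in it. The orders in the next two proofs are computed in this group.

\begin{claim}
\label{claim:one:prime}
For every prime $p$, the function $e_p$ is bounded on some neighbourhood of $1$ contained in $V$.
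\end{claim}

\begin{proof}
By Lemma \ref{lemma:basic}(ii), there is a non-empty open set $O\subseteq V$ on which $e_p$ omits some residue modulo $m$. Fix $g\in O$ and a neighbourhood $W\subseteq V\cap C(g)$ of $1$ such that $gw^{p^i}\in O$ for $w\in W$ and $0\le i<m$.

Suppose that $w\in W$ and $e_p(w)\ge e_p(g)+m$. For $0\le i<m$ we have $e_p(w^{p^i})=e_p(w)-i>e_p(g)$, and so $e_p(gw^{p^i})=e_p(w)-i$. Thus $e_p$ attains every residue modulo $m$ on $O$, a contradiction. Hence $e_p<e_p(g)+m$ on $W$.
\end{proof}

For $y\in V$, let $P(y)$ be the largest prime divisor of $3\,o(y)$. The factor $3$ ensures that $P(y)$ is defined and odd.

\begin{claim}
\label{claim:few:primes}
The function $P$ is bounded on some neighbourhood of $1$ contained in $V$.
\end{claim}

\begin{proof}
For an odd prime $p$, write $y\equiv_p z$ if $y^k\sim_\delta z^k$ for some $k\ge1$ not divisible by $p$. By Lemma \ref{lemma:sim}, this is an equivalence relation. Since $p$ is odd, every $f_j$ respects the constant chain whose members all equal $\equiv_p$. Let $c_{p,j}:G\to\{0,1,2\}$ be the corresponding map from Lemma \ref{lemma:levels}, and define $c:V\to\{0,1,2\}^{m-1}$ by
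$$
c(y)=\bigl(c_{P(y),1}(y),\dots,c_{P(y),m-1}(y)\bigr).
$$
By Lemma \ref{lemma:basic}(ii), $c$ takes fewer than $m$ values on some non-empty open set $O\subseteq V$. Fix $g\in O$ and a neighbourhood $W\subseteq V\cap C(g)$ of $1$ such that $gw^{2^i}\in O$ for $w\in W$ and $0\le i<m$. We show that $P\le\max\{2^m,o(g)\}$ on $W$.

Suppose that $w\in W$ and $p=P(w)>\max\{2^m,o(g)\}$. Then $p>3$, so $p$ divides $o(w)$. Put $y_i=gw^{2^i}$ for $0\le i<m$. The prime $p$ divides $o(w^{2^i})$ but not $o(g)$, so it divides $o(y_i)$. Also $o(y_i)$ divides $o(g)o(w)$. Hence $P(y_i)=p$.

For $k=o(g)$ we have $y_i^k=g^k(w^{2^i})^k\sim_\delta (w^{2^i})^k$, and therefore
\begin{equation}
\label{eq:equiv}
y_i\equiv_p w^{2^i}\quad\mbox{for }0\le i<m.
\end{equation}
Let $0\le i<j<m$. If $w^{2^i}\equiv_p w^{2^j}$, then Lemma \ref{lemma:sim} gives $w^{l(2^j-2^i)}\in G_\delta$ for some $l$ not divisible by $p$. This is impossible, as $p$ divides $o(w)$ and $0<2^j-2^i<p$. So $w^{2^i}\not\equiv_p f_{j-i}(w^{2^i})$, and \eqref{eq:equiv} yields $c_{p,j-i}(y_i)\ne c_{p,j-i}(y_j)$. Thus $c$ takes $m$ different values at the points $y_0,\dots,y_{m-1}$ of $O$, a contradiction.
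\end{proof}

\begin{claim}
\label{claim:bounded}
There are an integer $n\ge1$ and a neighbourhood $U$ of $1$ such that $u^n\in G_\delta$ for all $u\in U$.
\end{claim}

\begin{proof}
By Claim \ref{claim:few:primes}, there are a neighbourhood $W\subseteq V$ of $1$ and a finite set $\Pi$ containing all prime divisors of the numbers $o(w)$, $w\in W$. By Claim \ref{claim:one:prime}, the functions $e_p$, $p\in\Pi$, are all bounded on some neighbourhood $U\subseteq W$ of $1$. Then $o$ takes finitely many values on $U$, and we let $n$ be their product.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{theorem:2}]
Let $G$ be a non-discrete $\omega$-irresolvable topological group. By Fact \ref{fact:Illanes}, $G$ is $m$-irresolvable for some $m\ge2$. By Lemma \ref{lemma:basic}(i), we may replace $G$ by a non-discrete subgroup of the least possible size. So we assume that every subgroup of $G$ of size less than $|G|$ is discrete.

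\medskip
{\em Case 1\/}. {\sl $G$ is countable\/}. By Fact \ref{fact:PZ}(i), $G$ has an open Boolean subgroup. This is an infinite abelian group of exponent $2$.

\medskip
{\em Case 2\/}. {\sl $\kappa=|G|$ is uncountable\/}. A neighbourhood of $1$ of size less than $\kappa$ would generate a discrete open subgroup, so $\Delta(G)=\kappa$. Let $K$ be the topological group given by Lemma \ref{lemma:centralizers}. Its topology contains the induced one, so its subgroups of size less than $\kappa$ are discrete. By Claim \ref{claim:bounded}, applied to $K$, there is $n\ge1$ such that the continuous map $u\mapsto u^n$ sends some neighbourhood of $1$ into a discrete subgroup. Hence $u^n=1$ for all $u$ in some neighbourhood $U$ of $1$ in $K$.

All neighbourhoods of $1$ in $K$ are infinite, and centralizers of finite subsets of $K$ are open in $K$. We can therefore choose recursively
$$
u_i\in \bigl(U\cap C(\{u_j:j<i\})\bigr)\setminus\{u_j:j<i\}\quad\mbox{for }i<\omega.
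$$
These elements generate an infinite abelian group $A$ of exponent dividing $n$. By Pr\"ufer's theorem, $A$ is a direct sum of infinitely many non-trivial cyclic groups of orders dividing $n$. Some prime $p$ divides infinitely many of these orders, and then $\{a\in A:a^p=1\}$ is an infinite abelian subgroup of $G$ of exponent $p$.
\end{proof}

\end{document}
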